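\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\1}{\mathbf{1}}
\newcommand{\G}{\widetilde{\Gamma}}
\newcommand{\E}{\widetilde{\mathcal{E}}_{0}}
\newcommand{\M}{\mathcal{M}_{0}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\heading}[1]{\bigskip\begin{center}\textsc{#1}\end{center}}
\newcommand{\subheading}[1]{\begin{center}\textit{#1}\end{center}}
\newcommand{\stmt}[1]{\par\medskip\textsc{#1}\ }
\newcommand{\pf}{\par\smallskip\noindent\textit{Proof.}\ }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
\textbf{A SHORT PROOF OF THE FILTERED IT\^O FORMULA}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Lenczewski's \textit{filtered It\^o formula} on
multiple symmetric Fock space, for arbitrary color filters and locally square
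integrable, possibly unbounded, biprocesses. Applied to an exponential vector,
a filtered integrand becomes a vector-valued function whose future part, or
\textit{tail}, is fixed. For such functions we prove a single product rule, in
which no filters occur. By linearity and continuity it reduces to the Leibniz
rule for two scalar integrals. It yields both the construction of the filtered
integral and all cases of the It\^o formula.
\end{abstract}

\heading{1. Introduction}

In this paper we give an elementary proof of the It\^o formula of filtered
stochastic calculus, due to Lenczewski [L, Theorem 6.1]. That calculus extends
the one of Hudson and Parthasarathy [H-P] so as to accommodate Boolean,
$m$-free and free noises. Its integrals have the form
$\int_0^t F\,dA^{\eta}\,G$, where $A^{\eta}$ is a creation, annihilation,
number or time process. On the future, $F$ and $G$ act as projections which
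retain only the colors from given sets $D,E\subseteq\mathbf{N}$, called
\textit{filters}. If
\[
dI_1=G_1\,dA^{\eta_1}F_1,\qquad dI_2=F_2\,dA^{\eta_2}G_2,
\]
and $F_1,F_2$ have filters $D_1,D_2$, the formula states that
\[
d(I_1I_2)=dI_1\,I_2+I_1\,dI_2+
\1_{D_1\cap D_2}(k)\,G_1\,(dA^{\eta_1}dA^{\eta_2})\,F_1F_2G_2 .
\]
Here the product of the differentials is the boson one, and $k$ is their common
color when that product is non-zero.

Our starting point is that a matrix element $\la x,I_1I_2y\ra$ between
exponential vectors involves the integrands only through two vector-valued
functions, $F_1^*G_1^*x$ and $F_2G_2y$. We may approximate these functions
without asking that the approximants come from operator processes. It is then
enough to treat \textit{a scalar function times one exponential vector}, and for
these the It\^o formula is the derivative of one commutation relation. This is
Lemma 4.3, which contains all the analysis. The filters enter afterwards, by
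substitution.

The proof in [L] follows the scheme of [H-P] and [P]. Products of Riemann sums
are expanded, and measures are tabulated for the various pairs of integrators.
A Gronwall estimate and the density of simple operator-valued biprocesses, for
which [L] refers to the methods of [P], [H-P] and [Ac-Fa-Qu], give the general
case. Finally the tables are matched case by case. The proof below needs no
products of Riemann sums, no tables, no Gronwall inequality and no density
theorem for operator processes. It uses no result of [L] or of any other
stochastic calculus. The applications of the formula given in [L] are not
revisited.

Let us indicate the closest earlier work and the ideas we borrow. Defining
quantum stochastic integrals one vector at a time is due to Belavkin [Bel] and
Lindsay [Li1], who use the Hitsuda--Skorohod integral, and to Attal and Meyer
[At-Me], who use the It\^o integral (see also [At-Li]). Our maps $S_k$,
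$k\geq1$, are restrictions of the Hitsuda--Skorohod integral, and (4.3) plays
the part of the Skorohod isometry in [Li2]. For zero tail they reduce to the
It\^o integral, as used in Belton's vacuum-adapted construction [Be]. Belavkin
and Brown [Bel-Br] obtain an It\^o formula for processes which act on the future
by a second quantization, as a case of the non-adapted formula in scales of Fock
spaces. By working with a fixed tail from the start, we dispense with the
apparatus of these theories: Guichardet space, kernels, the gradient and its
domain, and predictable representation. Three smaller devices are also known.
The extra color $0$ is Evans' notation (see [Me]), projecting an integrand onto
a slightly earlier time is classical, and the use of a supremum in place of
Gronwall's inequality goes back, as far as we recall, to Journ\'e (see [Me]).

\heading{2. Definitions and notation}
\subheading{Exponential vectors}

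Let $\mathcal{G}$ be a Hilbert space with orthonormal basis $(e_k)_{k\geq1}$,
let $\mathcal{H}=L^2(\mathbf{R}^+,\mathcal{G})$, and let
$\G=h_0\otimes\Gamma(\mathcal{H})$, where $h_0$ is a separable Hilbert space and
$\Gamma(\mathcal{H})$ is the symmetric Fock space. Scalar products are linear on
the right. The exponential vectors $\eps(u)$ are linearly independent and total,
depend continuously on $u\in\mathcal{H}$, and satisfy
$\la\eps(u),\eps(v)\ra=e^{\la u,v\ra}$. We write $w\eps(u)$ for
$w\otimes\eps(u)$. The subscripts $t]$ and $[t$ denote multiplication of a
function by the indicators of $[0,t]$ and $[t,\infty)$. In the factorization
$\G=\G_{t]}\otimes\Gamma_{[t}$ we have
$w\eps(u)=w\eps(u_{t]})\otimes\eps(u_{[t})$.

The components of $u\in\mathcal{H}$ are denoted by $u_k$, and $k$ is called a
\textit{color}. For $V\subseteq\mathbf{N}=\{1,2,\ldots\}$, the projection
$\Pi^{(V)}$ deletes the components with colors outside $V$, and the projection
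$P^{(V)}$ is given by $P^{(V)}\eps(u)=\eps(\Pi^{(V)}u)$. We add a color $0$ which
passes every filter, by the conventions
\[
u_0\equiv1,\qquad \1_V(0)=1
\]
for all $u$ and $V$. Thus $(\Pi^{(V)}u)_k=\1_V(k)u_k$ for all $k\geq0$. We set
$\hat\delta_{jk}=1$ if $j=k\geq1$, and $\hat\delta_{jk}=0$ otherwise.

Fix a dense subspace $\mathcal{D}_0\subseteq h_0$. Let $\M$ be the total set of
vectors $w\eps(u)$ such that $w\in\mathcal{D}_0$ and $u$ is locally bounded with
finitely many non-zero components. Its linear span is denoted by $\E$.

\subheading{Fundamental processes}

We label the time process, and the annihilation, creation and number processes
of color $k\geq1$, by $\eta=(0,0)$, $(0,k)$, $(k,0)$ and $(k,k)$, respectively.
For $\eta=(i,j)$, the process $A^\eta=A^{ij}$ is determined by
\[
\la\eps(u),A^{ij}_t\eps(v)\ra=e^{\la u,v\ra}\int_0^t\bar u_iv_j\,ds. \tag{2.1}
\]
We put $\eta^\dagger=(j,i)$. The boson It\^o table is recorded by the notation
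$[\![A^{ij},A^{kl}]\!]=\hat\delta_{jk}A^{il}$.

For a scalar function $\phi\in L^2[0,T]$, let $a_0^*(\phi)$ be multiplication by
$\int\phi$, and for $k\geq1$ let $a_k^*(\phi)$ be the creation operator,
\[
a_k^*(\phi)\,w\eps(p)=\frac{d}{d\lambda}\Big|_{\lambda=0}w\eps(p+\lambda\phi e_k).
\]
For $\xi=w\eps(p)$, $\zeta=z\eps(q)$ and all $j,k\geq0$ we have
\begin{align}
\la\xi,a_k^*(\psi)\zeta\ra&=\Big(\int\bar p_k\psi\Big)\la\xi,\zeta\ra, \tag{2.2}\\
\la a_j^*(\phi)\xi,a_k^*(\psi)\zeta\ra&=
\Big(\int\bar\phi q_j\int\bar p_k\psi+\hat\delta_{jk}\int\bar\phi\psi\Big)
\la\xi,\zeta\ra. \tag{2.3}
\end{align}
For non-zero indices these follow by differentiating $e^{\la p,q\ra}$. If $k=0$,
then (2.2) is the definition, and if $j=0$ or $k=0$, then (2.3) reduces to (2.2).

\heading{3. Filtered biprocesses}

We recall the integrands of [L]. A condition on color supports is also imposed
there; we omit it, since it will not be needed.

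\stmt{Definition 3.1.}
A family $F=(F(t))_{t\geq0}$ of operators is \textit{$D$-adapted} if
$F(t)=\widetilde F(t)\otimes P^{(D)}$ on $\G_{t]}\otimes\Gamma_{[t}$ for all $t$.
We call $F\otimes G$ a \textit{$(D,E)$-adapted biprocess} if
\begin{enumerate}
\item[(1)] $F$ is $D$-adapted and $G$ is $E$-adapted;
\item[(2)] $\E$ lies in the domains of $F(t)$, $G(t)$, their adjoints,
$F(t)G(t)$ and $G(t)^*F(t)^*$;
\item[(3)] $t\mapsto F(t)G(t)y$ is measurable for each $y\in\E$.
\end{enumerate}
Since $P^{(D)}P^{(E)}=P^{(D\cap E)}$, the filter of a product is the
intersection of the filters of its factors. In particular, $B=FG$ is
$D\cap E$-adapted.

\stmt{Definition 3.2.}
Such a biprocess is \textit{locally square integrable} with respect to
$dA^\eta$, written $F\otimes G\in L^2_{\rm loc}(D,E,dA^\eta)$, if the seminorms
\[
\Big(\int_0^T\|B(s)y\|^2\,m^\eta(s)\,ds\Big)^{1/2},
\qquad y=z\eps(v)\in\M,\quad T>0, \tag{3.1}
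\]
are finite. Here $m^\eta$ equals $1$, $|v_k|$, $1+|v_k|$, $2|v_k|^2$ for
$\eta=(0,0)$, $(0,k)$, $(k,0)$, $(k,k)$, respectively.
\medskip

As $v$ is locally bounded, for $\eta=(i,j)$ we have
\[
|v_j|^2\leq C_{v,T}\,m^\eta\quad\mbox{on }[0,T], \tag{3.2}
\]
and nothing else about these weights will be used.

A biprocess is \textit{simple} if it is constant on the intervals
$[t_n,t_{n+1})$, where $0=t_0<t_1<\ldots$ and $t_n\to\infty$. Its integral is
\[
\sum_n F(t_n)\,(A^\eta_{t_{n+1}\wedge t}-A^\eta_{t_n\wedge t})\,G(t_n). \tag{3.3}
\]
The general integral of [L], denoted there by $\int_0^tF\otimes G\#dA^\eta$, is
the extension of (3.3) by linearity and by continuity in the seminorms (3.1). We
shall construct it directly in Section 5.

\heading{4. The fundamental lemma}

This section involves neither filters nor operator processes. Fix $T>0$ and let
$\|\cdot\|_2$ be the $L^2$-norm on $[0,T]$. For $f\in\mathcal{H}$ put
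\[
\K_s(f)=\G_{s]}\otimes\eps(f_{[s}).
\]
This is the closed span of the vectors $w\eps(p)$ with $p=f$ on $[s,\infty)$, so
it increases with $s$.

\stmt{Definition 4.1.}
A function $b\in L^2([0,T],\G)$ has \textit{tail} $f$ if $b(s)\in\K_s(f)$ for
almost all $s$. The space of such functions is denoted by $L^2(f)$. We call
$b\in L^2(f)$ \textit{basic} if
\[
b(s)=\phi(s)\,w\eps(p),
\]
where $\phi\in L^2[0,T]$ and, for some $r$, we have $\phi=0$ before time $r$ and
$p=f$ after time $r$.

\stmt{Proposition 4.2.}
\textit{The basic functions span a dense subspace of $L^2(f)$.}
\pf
Let $Q_r$ be the orthogonal projection onto $\K_r(f)$. If $p=f$ on $[s,\infty)$,
then $w\eps(p)$ is the limit, as $r\uparrow s$, of the vectors
$w\eps(p_{r]}+f_{[r})\in\K_r(f)$. Hence $Q_r\xi\to\xi$ for every $\xi\in\K_s(f)$.
By dominated convergence, each $b\in L^2(f)$ is therefore the $L^2$-limit of the
functions $s\mapsto Q_{\lfloor ns\rfloor/n}\,b(s)$. These are finite sums of
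elements of the spaces $L^2[r,T]\otimes\K_r(f)$, and each of those spaces has a
total set consisting of basic functions.
\done

\stmt{Lemma 4.3.}
\textit{Let $f,g\in\mathcal{H}$ and $j,k\geq0$. For each $b\in L^2(f)$ there is a
unique continuous function $S_jb:[0,T]\to\G$ such that}
\[
\la x,(S_jb)(t)\ra=\int_0^t\bar u_j\,\la x,b\ra\,ds \tag{4.1}
\]
\textit{for all $x=w\eps(u)$, where $w\in h_0$ and $u\in\mathcal{H}$. It satisfies}
\[
\sup_{t\leq T}\|(S_jb)(t)\|\leq(1+2\|f_j\|_2)\,\|b\|_2. \tag{4.2}
\]
\textit{If, in addition, $c\in L^2(g)$, then $X=S_jb$ and $Y=S_kc$ obey the
product rule}
\[
\la X(t),Y(t)\ra=\int_0^t\Big(g_j\la b,Y\ra+\bar f_k\la X,c\ra
+\hat\delta_{jk}\la b,c\ra\Big)ds. \tag{4.3}
\]
\pf
The vectors $x$ are total, so $S_jb$ is unique and depends linearly on $b$
whenever it exists.

Suppose first that $b=\phi\xi$ and $c=\psi\zeta$ are basic, with $\xi=w\eps(p)$
and $\zeta=z\eps(q)$. The functions
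\[
X(t)=a_j^*(\phi_{t]})\xi,\qquad Y(t)=a_k^*(\psi_{t]})\zeta
\]
satisfy (4.1) by (2.2), and are continuous by (2.3). Moreover, (2.3) gives
\[
\la X(t),Y(t)\ra=\Big(\int_0^t\bar\phi q_j\int_0^t\bar p_k\psi
+\hat\delta_{jk}\int_0^t\bar\phi\psi\Big)\la\xi,\zeta\ra .
\]
This function is absolutely continuous and vanishes at $0$. By the Leibniz rule
and (2.2), its derivative is almost everywhere
\[
q_j\la b,Y\ra+\bar p_k\la X,c\ra+\hat\delta_{jk}\la b,c\ra .
\]
Since $b$ is basic, there is a time before which $X=0$ and after which $p=f$.
We may therefore replace $p_k$ by $f_k$, and likewise $q_j$ by $g_j$. This proves
(4.3) for basic functions and, by sesquilinearity, for their linear combinations.

For such a combination $b$, the number $M=\sup_{t\leq T}\|X(t)\|$ is finite.
Taking $c=b$, $g=f$, $k=j$ in (4.3) and using the Cauchy--Schwarz inequality, we
get
\[
M^2\leq2M\|f_j\|_2\|b\|_2+\|b\|_2^2 .
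\]
If $M\leq\|b\|_2$, then (4.2) is clear; otherwise it follows on dividing by $M$.

By (4.2) and Proposition 4.2, $S_j$ extends to a bounded map from $L^2(f)$ to
$C([0,T],\G)$. The functions $u_j$, $g_j$, $f_k$ belong to $L^2[0,T]$, so both
sides of each of (4.1)--(4.3) are continuous in $b$ and $c$. Hence these
relations hold in general.
\done

\heading{5. Construction of the stochastic integral}

Let $F\otimes G\in L^2_{\rm loc}(D,E,dA^{ij})$, and put $B=FG$ and $V=D\cap E$.
Let $y=z\eps(v)\in\M$. Since $B$ is $V$-adapted and (3.2) holds, the function
$s\mapsto v_j(s)B(s)y$ belongs to $L^2(\Pi^{(V)}v)$ for every $T$.

\stmt{Definition 5.1.}
The integral $I(t)=\int_0^tF\,dA^{ij}\,G$ is given by
\[
I(t)y=\1_D(i)\1_E(j)\;S_i(v_jBy)(t). \tag{5.1}
\]

By (4.1), this does not depend on the choice of $T\geq t$. It is linear in $z$,
and so defines a linear operator on $\E$. For $x=w\eps(u)$, formula (4.1) becomes
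\[
\la x,I(t)y\ra=\1_D(i)\1_E(j)\int_0^t\bar u_iv_j\,\la x,FGy\ra\,ds. \tag{5.2}
\]

\stmt{Proposition 5.2.}
\textit{The process $I$ is $V$-adapted and coincides with the integral of}
[L]\textit{. If also $G^*\otimes F^*\in L^2_{\rm loc}(E,D,dA^{ji})$, then
$I^\dagger(t)=\int_0^tG^*dA^{ji}F^*$ satisfies
$\la I^\dagger(t)x,y\ra=\la x,I(t)y\ra$ for $x,y\in\E$.}
\pf
Write $x_{t]}=w\eps(u_{t]})$ and $y_{t]}=z\eps(v_{t]})$. An operator $C$ on $\E$
has the form $\widetilde C\otimes P^{(V)}$ at time $t$ if and only if
\[
\la x,Cy\ra=\la x_{t]},Cy_{t]}\ra\exp\la u_{[t},\Pi^{(V)}v_{[t}\ra
\]
for all $x,y\in\M$. This holds for $C=B(s)$ whenever $s\leq t$, and hence for
$C=I(t)$ by (5.2). The assertion about $I^\dagger$ follows by conjugating (5.2).

Next, for $r\leq r'$ and $\Delta=A^{ij}_{r'}-A^{ij}_r$, factorization at time $r$
and (2.1) give
\begin{align*}
\la x,F(r)\Delta G(r)y\ra
&=\la x_{r]},B(r)y_{r]}\ra\,
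\la\eps(\Pi^{(D)}u_{[r}),\Delta\,\eps(\Pi^{(E)}v_{[r})\ra\\
&=\1_D(i)\1_E(j)\,\la x,B(r)y\ra\int_r^{r'}\bar u_iv_j\,ds .
\end{align*}
Summing and comparing with (5.2), we see that (5.1) equals (3.3) for simple
biprocesses. Finally, $I(t)y$ is linear in $B$ and, by (4.2) and (3.2),
continuous in the seminorms (3.1). It is therefore the limit of the integrals of
any approximating sequence of simple biprocesses, which is the definition used
in [L].
\done

\heading{6. The filtered It\^o formula}

Products of integrals require $I(t)$ to act on vectors outside $\E$. As in the
proof given in [L], this action is understood to respect the adjoint relation:
\[
\la x,I(t)\xi\ra=\la I^\dagger(t)x,\xi\ra \tag{6.1}
\]
for $x\in\E$ and $\xi$ in the domain of $I(t)$. Any extension with this property
may be used, for instance the closure of $I(t)$, or the largest one,
$I^\dagger(t)^*$.

\stmt{Theorem 6.1.} (\textsc{Filtered It\^o Formula} [L])
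\textit{Let $D_1,D_2,E_1,E_2\subseteq\mathbf{N}$, and let $\eta_1=(i,j)$ and
$\eta_2=(k,l)$ label fundamental processes. Assume that}
\begin{gather*}
G_1\otimes F_1\in L^2_{\rm loc}(E_1,D_1,dA^{\eta_1}),\qquad
F_1^*\otimes G_1^*\in L^2_{\rm loc}(D_1,E_1,dA^{\eta_1^\dagger}),\\
F_2\otimes G_2\in L^2_{\rm loc}(D_2,E_2,dA^{\eta_2}),
\end{gather*}
\textit{and put $I_1(t)=\int_0^tG_1\,dA^{\eta_1}F_1$ and
$I_2(t)=\int_0^tF_2\,dA^{\eta_2}G_2$. Assume further that $I_1(t)I_2(t)$ is
defined on $\E$, and that the following biprocesses are locally square
integrable: $G_1\otimes F_1I_2$ with respect to $dA^{\eta_1}$,
$I_1F_2\otimes G_2$ with respect to $dA^{\eta_2}$, and both
$G_1\otimes F_1F_2G_2$ and $G_1F_1F_2\otimes G_2$ with respect to
$d[\![A^{\eta_1},A^{\eta_2}]\!]$. Then, on $\E$,}
\[
I_1(t)I_2(t)=\int_0^tG_1\,dA^{\eta_1}F_1I_2+\int_0^tI_1F_2\,dA^{\eta_2}G_2+R(t),
\tag{6.2}
\]
\textit{where the It\^o correction has the two expressions}
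\begin{align}
R(t)&=\1_{D_1\cap D_2}(k)\int_0^t
G_1\,d[\![A^{\eta_1},A^{\eta_2}]\!]\,F_1F_2G_2 \tag{6.3}\\
&=\1_{D_1\cap D_2}(k)\int_0^t
G_1F_1F_2\,d[\![A^{\eta_1},A^{\eta_2}]\!]\,G_2 . \tag{6.4}
\end{align}
\pf
Let $x=w\eps(u)$ and $y=z\eps(v)$ belong to $\M$. By (5.1),
$I_1^\dagger x=S_jb$ and $I_2y=S_kc$, where
\begin{align*}
b&=\1_{D_1}(j)\1_{E_1}(i)\,u_i\,F_1^*G_1^*x
&&\mbox{has tail}\quad f=\Pi^{(D_1\cap E_1)}u,\\
c&=\1_{D_2}(k)\1_{E_2}(l)\,v_l\,F_2G_2y
&&\mbox{has tail}\quad g=\Pi^{(D_2\cap E_2)}v.
\end{align*}
In particular, $g_j=\1_{D_2\cap E_2}(j)v_j$ and $f_k=\1_{D_1\cap E_1}(k)u_k$.
Substitute in (4.3), and move all operators to the right-hand side of the scalar
products, using (6.1) and the assumed domain conditions. With
$\rho=\hat\delta_{jk}\1_{D_1\cap D_2}(k)$, the result is
\begin{align*}
\la x,I_1(t)I_2(t)y\ra
={}&\1_{E_1}(i)\,\1_{D_1\cap D_2\cap E_2}(j)
\int_0^t\bar u_iv_j\,\la x,G_1F_1I_2y\ra\,ds\\
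&+\1_{E_1\cap D_1\cap D_2}(k)\,\1_{E_2}(l)
\int_0^t\bar u_kv_l\,\la x,I_1F_2G_2y\ra\,ds\\
&+\rho\,\1_{E_1}(i)\,\1_{E_2}(l)
\int_0^t\bar u_iv_l\,\la x,G_1F_1F_2G_2y\ra\,ds .
\end{align*}
By Proposition 5.2, the filters of $F_1I_2$ and $I_1F_2$ are
$D_1\cap D_2\cap E_2$ and $E_1\cap D_1\cap D_2$. Hence, by (5.2), the first two
lines are the matrix elements of the two integrals in (6.2).

If $\rho=0$, the third line vanishes, and so do (6.3) and (6.4). If $\rho=1$,
then by (5.2) the matrix elements of (6.3) and (6.4) equal the third line
multiplied by $\1_{D_1\cap D_2}(l)$ and by $\1_{D_1\cap D_2}(i)$, respectively.
Both factors are $1$, because $j=k\in D_1\cap D_2$ and consequently
$i,l\in\{0,k\}$. Since $\M$ is total and spans $\E$, the theorem follows.
\done

\textit{Remark 1.}
In [L] the product $I_1I_2$ is also assumed to be adapted; we have used only
that it is defined on $\E$. The assumptions on products serve only to write the
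result as an identity between operators. Without any of them, the substitution
in (4.3) still computes $\la I_1^\dagger(t)x,I_2(t)y\ra$, and so gives the second
fundamental lemma [L, Lemma 4.4] for all locally square integrable biprocesses.

\medskip
\textit{Remark 2.}
One may also start $I_n$, $n=1,2$, from $C_n\otimes P^{(D_n\cap E_n)}$, with
$C_n$ bounded on $h_0$. Then $X=I_1^\dagger x$ and $Y=I_2y$ acquire the constant
terms $C_1^*w\,\eps(f)$ and $C_2z\,\eps(g)$. By (4.1), the rule (4.3) persists
with $\la X(0),Y(0)\ra$ added on the right, and so (6.2) holds with the
additional term $I_1(0)I_2(0)$.

\heading{References}
{\parindent=0pt \parskip=3pt

[Ac-Fa-Qu] \textsc{L.~Accardi, F.~Fagnola, J.~Quaegebeur},
A representation free quantum stochastic calculus,
\textit{J. Funct. Anal.} \textbf{104} (1992), 149--197.

[At-Li] \textsc{S.~Attal, J.~M.~Lindsay},
Quantum stochastic calculus with maximal operator domains,
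\textit{Ann. Probab.} \textbf{32} (2004), 488--529.

[At-Me] \textsc{S.~Attal, P.-A.~Meyer},
Interpr\'etation probabiliste et extension des int\'egrales stochastiques non
commutatives, \textit{S\'eminaire de Probabilit\'es} \textbf{27} (1993), 312--327.

[Be] \textsc{A.~C.~R.~Belton},
Approximation via toy Fock space -- the vacuum-adapted viewpoint,
arXiv:math/0703632.

[Bel] \textsc{V.~P.~Belavkin},
A quantum nonadapted Ito formula and stochastic analysis in Fock scale,
\textit{J. Funct. Anal.} \textbf{102} (1991), 414--447; arXiv:math-ph/0512076.

[Bel-Br] \textsc{V.~P.~Belavkin, M.~F.~Brown},
Multiple Q-adapted integrals and It\^o formula of noncommutative stochastic
calculus in Fock space, arXiv:1112.0159.

[H-P] \textsc{R.~L.~Hudson, K.~R.~Parthasarathy},
Quantum Ito's formula and stochastic evolutions,
\textit{Commun. Math. Phys.} \textbf{93} (1984), 301--323.

[L] \textsc{R.~Lenczewski},
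Filtered stochastic calculus,
\textit{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} \textbf{4} (2001);
arXiv:math/0103033. Statement numbers refer to the arXiv version.

[Li1] \textsc{J.~M.~Lindsay},
Quantum and non-causal stochastic calculus,
\textit{Probab. Theory Related Fields} \textbf{97} (1993), 65--80.

[Li2] \textsc{J.~M.~Lindsay},
Quantum stochastic analysis -- an introduction, \textit{in} ``Quantum Independent
Increment Processes I'', Lecture Notes in Math. 1865, Springer, Berlin, 2005.

[Me] \textsc{P.-A.~Meyer},
``Quantum Probability for Probabilists'', Lecture Notes in Math. 1538,
Springer, Berlin, 1993.

[P] \textsc{K.~R.~Parthasarathy},
``An Introduction to Quantum Stochastic Calculus'', Birkh\"auser, Basel, 1992.

}
\end{document}
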